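\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ii}{\mathbf{i}}

\begin{document}
\title{Hopf actions with infinitely generated invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noether's finiteness theorem is shown to fail for finite dimensional Hopf
actions on noetherian Artin-Schelter regular algebras in characteristic zero.
It fails for Sweedler's Hopf algebra in global dimension six, for actions with
trivial homological determinant, and for every triangular Hopf algebra that is
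not semisimple.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

We work over an algebraically closed field $k$ of characteristic zero, and we
fix $\ii\in k$ with $\ii^2=-1$.

In noncommutative invariant theory a polynomial ring is replaced by an
Artin-Schelter (AS) regular algebra $A$, and a finite group by a finite
dimensional Hopf algebra $H$; see the survey \cite{Ki}. Non-semisimple Hopf
algebras already appear in global dimension two, in the classification of
Chan-Kirkman-Walton-Zhang \cite{CKWZ}. With the aim of extending that project,
L\"u-Mao-Zhang \cite[Question 0.2]{LMZ} asked which algebras $A$ force $H$ to be
semisimple, and which force the action to preserve the grading. They used the
Nakayama automorphism to obtain partial answers in dimension three.

This paper is about the invariant ring $A^H$ when $H$ is not semisimple.
Classical invariant theory starts from Noether's finiteness theorem \cite{No},
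so the first thing to know is whether that theorem survives.

\begin{question}
\label{que0.1}
Let a finite dimensional Hopf algebra $H$ act inner faithfully on a noetherian
AS regular algebra $A$, preserving the grading.
\begin{enumerate}
\item[(1)] Is $A^H$ a finitely generated algebra? Is it noetherian?
\item[(2)] Is $A$ a finitely generated $A^H$-module?
\item[(3)] If the homological determinant is trivial, is $A^H$ a noetherian AS
Gorenstein algebra?
\end{enumerate}
\end{question}

When $H$ is semisimple, parts (1,2) hold by \cite[Sections 4.3 and 4.4]{Mo}, and
part (3) is a theorem of Kirkman-Kuzmanovich-Zhang \cite[Theorem 3.6]{KKZ}. For
arbitrary $H$, Skryabin \cite{Sk} proved that a reduced commutative algebra is
integral over its invariants. Etingof \cite{Et} extended this to prime PI
algebras whose center is affine and integrally closed. Together with \cite{SZ},
Etingof's theorem gives parts (1,2) for every $H$ when $A$ is PI. Part (3) holds
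for all the actions in dimension two classified in \cite{CKWZ}, see
\cite[Proposition 0.5]{CKWZ}. In the negative direction, Zhu \cite{Zh} found a
commutative algebra that is not integral over its invariants, but it has
nilpotent elements. To our knowledge no counterexample was known in which $A$ is
a noetherian graded domain of characteristic zero.

We answer all three parts of Question \ref{que0.1} negatively. Let us say that an
action of $H$ on $A$ is of \emph{infinite type} if
\begin{enumerate}
\item[(i)] $A^H$ is not a finitely generated algebra,
\item[(ii)] $A^H$ is neither left nor right noetherian, and
\item[(iii)] $A$ is not finitely generated as a left or as a right $A^H$-module.
\end{enumerate}
Let $E(m)$ be the Hopf algebra of dimension $2^{m+1}$ generated by
$g,x_1,\dots,x_m$, where
$$g^2=1,\quad gx_\alpha=-x_\alpha g,\quad x_\alpha x_\beta=-x_\beta x_\alpha,\quad
\Delta(g)=g\otimes g,\quad \Delta(x_\alpha)=x_\alpha\otimes 1+g\otimes x_\alpha$$
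for all $\alpha,\beta$. Thus $E(1)$ is Sweedler's Hopf algebra, the smallest one
that is not semisimple. For $E(1)$ we write $x=x_1$.

Let $A$ be the algebra generated by $s,t,v_1,v_2,v_3,u$, of degrees
$1,1,2,2,2,4$, in which $s$ and $t$ are central and
\begin{equation}
\label{E0.1.1}\tag{E0.1.1}
v_iv_j+v_jv_i=0\quad (i\neq j),\qquad uv_i-v_iu=2v_i^3 .
\end{equation}
The three quadratic forms
\begin{equation}
\label{E0.1.2}\tag{E0.1.2}
\varphi_1=s^2-t^2,\qquad \varphi_2=2st,\qquad \varphi_3=\ii(s^2+t^2)
\end{equation}
are linearly independent and satisfy $\varphi_1^2+\varphi_2^2+\varphi_3^2=0$.

\begin{theorem}
\label{thm0.2}
The algebra $A$ is a noetherian AS regular domain of global dimension six. The
formulas
$$\begin{array}{llll}
g(s)=s,\quad & g(t)=t,\quad & g(v_i)=-v_i,\quad & g(u)=u,\\[2pt]
x(s)=0, & x(t)=0, & x(v_i)=\varphi_i, &
x(u)=\varphi_1v_1+\varphi_2v_2+\varphi_3v_3
\end{array}$$
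define an inner faithful action of $E(1)$ on $A$ that preserves the grading and
is of infinite type.
\end{theorem}

Requiring the homological determinant to be trivial does not restore finiteness.
Hence the noncommutative Watanabe theorem of \cite{KKZ} and \cite{CKWZ} does not
extend to all finite dimensional Hopf actions in higher dimension.

\begin{theorem}
\label{thm0.3}
In each of the following cases there is an inner faithful action of $H$ on a
noetherian AS regular domain $A$ that preserves the grading, has trivial
homological determinant, and is of infinite type.
\begin{enumerate}
\item[(1)] $H=E(1)$, and $A$ has any prescribed global dimension $d\geq 7$.
\item[(2)] $H=E(2)$, and $A$ has global dimension seven, with six generators in
degree one and one generator in degree two.
\end{enumerate}
\end{theorem}

Among triangular Hopf algebras, Noether's theorem characterizes semisimplicity.

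\begin{theorem}
\label{thm0.4}
Let $H$ be a finite dimensional triangular Hopf algebra that is not semisimple.
Then $H$ has an inner faithful action on a noetherian AS regular algebra that
preserves the grading and is of infinite type.

As a consequence, for a finite dimensional triangular Hopf algebra $H$, Question
{\rm\ref{que0.1}(1)} has a positive answer for all $A$ if and only if $H$ is
semisimple. The same is true of Question {\rm\ref{que0.1}(2)}.
\end{theorem}

The algebras above are not generated in degree one. Generation in degree one can
be achieved if we allow non-graded actions, as in \cite[Question 0.2(5)]{LMZ}, or
if we replace ``regular'' by ``Gorenstein''.

\begin{theorem}
\label{thm0.5}
The following actions exist.
\begin{enumerate}
\item[(1)] An inner faithful action of infinite type of $E(1)$ on a noetherian
Koszul AS regular domain of global dimension six. This action does not preserve
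the grading.
\item[(2)] An inner faithful action of infinite type of $E(2)$ on a noetherian AS
Gorenstein domain generated in degree one. This action preserves the grading.
\end{enumerate}
\end{theorem}

We have not been able to meet all of these conditions at once. So we leave open
the following case, which is the setting of \cite[Hypothesis 2.1]{LMZ}.

\begin{question}
\label{que0.6}
Does Question \ref{que0.1}(1,2) have a positive answer when $A$ is generated in
degree one?
\end{question}

Here is the idea behind Theorem \ref{thm0.2}. The subalgebra generated by the
$v_i$ and $u$ carries anticommuting skew derivations
$\partial_1,\partial_2,\partial_3$, each with square $\partial/\partial u$. The
operator $x=\sum_i\varphi_i\partial_i$ has square zero, so it belongs to a finite
dimensional Hopf algebra. On the other hand, an invariant not involving $s$ and
$t$ is killed by each $\partial_i$, and hence by $\partial/\partial u$. In this
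way a four-dimensional Hopf algebra imposes invariance under the additive group.
The device of building a square-zero operator from a null vector is borrowed from
the pure spinor formalism in physics \cite{Be}. The final step, Lemma
\ref{lem1.5}, is of the kind used by Roberts \cite{Ro} and Daigle-Freudenburg
\cite{DF} in their counterexamples to Hilbert's fourteenth problem.

Section \ref{sec1} fixes terminology and gives a criterion for infinite type. The
basic construction is carried out in Section \ref{sec2}, where Theorems
\ref{thm0.2} and \ref{thm0.3} are proved. Sections \ref{sec3} and \ref{sec4}
contain the proofs of Theorems \ref{thm0.4} and \ref{thm0.5} respectively.

\section{Definitions and a criterion for infinite type}
\label{sec1}

\begin{definition}
\label{def1.1}
A connected graded algebra $A$ is \emph{AS Gorenstein} of dimension $d$ if, on
each side, it has injective dimension $d$, the space $\Ext^d_A(k,A)$ is
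one-dimensional, and $\Ext^i_A(k,A)=0$ for $i\neq d$. It is \emph{AS regular} if,
in addition, it has finite global dimension.
\end{definition}

All algebras constructed below also have finite Gelfand-Kirillov dimension. By a
\emph{graded Ore tower} of length $d$ we mean an iterated Ore extension
$$k[y_1][y_2;\sigma_2,\delta_2]\cdots[y_d;\sigma_d,\delta_d]$$
in which each $y_j$ has positive degree, each $\sigma_j$ is a graded
automorphism, and each $\delta_j$ is homogeneous of degree $\deg y_j$. The next
lemma collects known facts. We refer to \cite{JZ} and \cite{KKZ} for the
homological determinant $\hdet$.

\begin{lemma}
\label{lem1.2}
Let $A$ be a graded Ore tower of length $d$.
\begin{enumerate}
\item[(1)] $A$ is a noetherian AS regular domain of global dimension $d$.
\item[(2)] If every $y_j$ has degree one, then $A$ is Koszul.
\item[(3)] If $g$ is an automorphism of $A$ with $g(y_j)=c_jy_j$ for all $j$,
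where $c_j\in k^\times$, then $\hdet g=c_1\cdots c_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \cite[Theorem 1.2.9]{MR}, $A$ is a noetherian domain. By \cite{LWW}, an
Ore extension of a skew Calabi-Yau algebra is skew Calabi-Yau of one dimension
more. A connected graded skew Calabi-Yau algebra is AS regular
\cite[Lemma 1.2]{RRZ}.

(2) In this case $A$ is a quadratic algebra with a PBW basis, so \cite{Pr}
applies.

(3) The ordered monomials in the $y_j$ form a basis of eigenvectors of $g$. So
the trace series of $g$ is $\prod_j(1-c_jT^{\deg y_j})^{-1}$. By
\cite[Lemma 2.6]{JZ}, the leading coefficient of its expansion in $T^{-1}$ is
$(-1)^d(\hdet g)^{-1}$.
\end{proof}

Let $g$ be an automorphism of an algebra $A$ with $g^2=1$. An element $a$ is
\emph{even} if $g(a)=a$ and \emph{odd} if $g(a)=-a$. An \emph{odd derivation} is
a linear map $\partial:A\to A$ such that
$$\partial g=-g\partial\qquad\text{and}\qquad
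\partial(ab)=\partial(a)b+g(a)\partial(b)\quad\text{for all } a,b\in A.$$
If $\partial$ and $\partial'$ are odd derivations, then
$\partial\partial'+\partial'\partial$ is an ordinary derivation, because the
cross terms cancel. In particular it is determined by its values on generators.

\begin{definition}\cite{AEG}
\label{def1.3}
Let $G$ be a finite group, $X$ a finite dimensional $G$-module, and $z\in G$ a
central element with $z^2=1$ that acts on $X$ as $-1$. The \emph{modified
supergroup algebra} $H(G,X,z)$ is the algebra $\Lambda X\rtimes kG$ with
coproduct
$$\Delta(\gamma)=\gamma\otimes\gamma\quad(\gamma\in G),\qquad
\Delta(y)=y\otimes 1+z\otimes y\quad (y\in X).$$
\end{definition}

The Hopf algebra $E(m)$ is the case where $G=\{1,g\}$, $z=g$ and $\dim X=m$. An
action of $H(G,X,z)$ on an algebra $A$ consists of an action of $G$ by
automorphisms and a $G$-equivariant linear map from $X$ to the odd derivations of
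$A$, such that any two operators in the image anticommute. Here parity is defined
by $z$. An invariant is an element fixed by $G$ and killed by $X$.

A Hopf action is \emph{inner faithful} if no nonzero Hopf ideal acts as zero.

\begin{lemma}
\label{lem1.4}
Let $H=H(G,X,z)$ act on $A$. If $G$ acts faithfully and every nonzero $y\in X$
acts as a nonzero operator, then the action is inner faithful.
\end{lemma}

\begin{proof}
The Hopf algebra $H$ is pointed. So a nonzero Hopf ideal $I$ contains a nonzero
skew primitive element \cite[Corollary 5.4.7]{Mo}. After multiplication by a
grouplike element, it has the form $c(1-\gamma)$ or $y+c(1-z)$, with $c\in k$,
$\gamma\in G$ and $0\neq y\in X$. In the second case, conjugation by $z$ shows
that $y\in I$. In either case $I$ does not act as zero.
\end{proof}

In the next lemma the grading is an auxiliary one, and $A(0)$ is large.

\begin{lemma}
\label{lem1.5}
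Let $A=\bigoplus_{j\geq 0}A(j)$ be a graded algebra. Let
$F_0\subseteq F_1\subseteq\cdots$ be subspaces with union $A$ such that $1\in F_0$
and $F_rF_{r'}\subseteq F_{r+r'}$. Call a subset of $A$ \emph{bounded} if it lies
in some $F_r$. Let $C=\bigoplus_{j\geq 0} C(j)$ be a graded subalgebra, and assume
that
\begin{enumerate}
\item[(a)] $C(0)\subseteq F_0$,
\item[(b)] $C(j)$ is unbounded for some $j$, and
\item[(c)] $A(0)$ is unbounded.
\end{enumerate}
Then $C$ is not a finitely generated algebra, $C$ is neither left nor right
noetherian, and $A$ is not finitely generated as a left or as a right $C$-module.
\end{lemma}

\begin{proof}
Suppose $C$ is finitely generated. Then it is generated by finitely many
homogeneous elements, all lying in some $F_N$. The space $C(j)$ is spanned by
products of generators in which at most $j$ factors have positive degree. The
other factors lie in $F_0$ by (a). Thus $C(j)\subseteq F_{jN}$, contrary to (b).

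Suppose $C$ is left noetherian. Then $\bigoplus_{j>0}C(j)=\sum_l Cc_l$ for
finitely many homogeneous elements $c_l\in F_N$ of positive degree. For $j>0$ we
have $C(j)=\sum_l C(j-\deg c_l)\,c_l$. By (a) and induction,
$C(j)\subseteq F_{jN}$ for all $j$, contrary to (b).

Suppose $A=\sum_l Ca_l$ for finitely many homogeneous elements $a_l\in F_N$. Then
$A(0)\subseteq\sum_l C(0)a_l\subseteq F_N$, contrary to (c). The right-handed
statements are proved in the same way.
\end{proof}

\section{Actions of $E(m)$}
\label{sec2}

Let $R_n=k_{-1}[v_1,\dots,v_n]$ be the skew polynomial ring in which
$v_iv_j=-v_jv_i$ for $i\neq j$. Each $v_i^2$ is central in $R_n$, so there is a
derivation $\delta$ of $R_n$ with $\delta(v_i)=2v_i^3$ for all $i$. Put
$$B_n=R_n[u;\delta].$$
The defining relations of $B_n$ are \eqref{E0.1.1}, with indices running from $1$
to $n$. It is a graded Ore tower whenever the $v_i$ have a common degree $e>0$ and
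$\deg u=2e$. Let $g$ be the automorphism of $B_n$ with $g(v_i)=-v_i$ and $g(u)=u$.

\begin{lemma}
\label{lem2.1}
There are odd derivations $\partial_1,\dots,\partial_n$ of $B_n$ such that
$$\partial_i(v_j)=\delta_{ij},\qquad \partial_i(u)=v_i ,$$
where $\delta_{ij}$ is the Kronecker symbol. They satisfy
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
\partial_i\partial_j+\partial_j\partial_i=2\delta_{ij}D,
\end{equation}
where $D(\sum_r c_ru^r)=\sum_r rc_ru^{r-1}$ for $c_r\in R_n$. As a consequence,
$\ker\partial_i\subseteq R_n$ for each $i$.
\end{lemma}

\begin{proof}
The formulas define an odd derivation $\partial_i$ of the free algebra on
$v_1,\dots,v_n,u$. We check that it maps the defining relations into the ideal
they generate. First,
$$\partial_i(v_jv_l+v_lv_j)
=\delta_{ij}v_l-\delta_{il}v_j+\delta_{il}v_j-\delta_{ij}v_l=0.$$
Next,
$$\partial_i(uv_j)=v_iv_j+\delta_{ij}u,\qquad
\partial_i(v_ju)=\delta_{ij}u-v_jv_i,\qquad
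\partial_i(v_j^3)=\delta_{ij}v_j^2.$$
Therefore
$$\partial_i(uv_j-v_ju-2v_j^3)=v_iv_j+v_jv_i-2\delta_{ij}v_j^2 .$$
This is zero when $i=j$, and is a defining relation when $i\neq j$. So
$\partial_i$ descends to $B_n$.

The left side of \eqref{E2.1.1} is a derivation that kills every $v_l$ and sends
$u$ to $2\delta_{ij}$. This proves \eqref{E2.1.1}. Finally $\partial_i^2=D$, and
$\ker D=R_n$ because $k$ has characteristic zero.
\end{proof}

Let $S$ be a commutative polynomial ring in finitely many variables of degree one,
and put $A=S\otimes B_n$. Extend $g$ and the $\partial_i$ to $A$ by
$S$-linearity. Define
\begin{equation}
\label{E2.1.2}\tag{E2.1.2}
A(j)=S_j\otimes B_n,\qquad F_r=\bigoplus_{l=0}^{r}(S\otimes R_n)u^l .
\end{equation}
These satisfy the general hypotheses of Lemma \ref{lem1.5}, and condition (c) of
that lemma holds because $A(0)$ contains every power of $u$. Since
$\partial_i(u)\in F_0$, we have $\partial_i(F_r)\subseteq F_r$ and
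\begin{equation}
\label{E2.1.3}\tag{E2.1.3}
\partial_i(cu^r)\equiv\partial_i(c)u^r \pmod{F_{r-1}}
\qquad\text{for } c\in F_0,\ r\geq 1.
\end{equation}

\begin{proposition}
\label{pro2.2}
Let $\Phi=(\varphi_{\alpha i})$ be an $m\times n$ matrix with entries in $S_e$,
where $e>0$. Grade $A=S\otimes B_n$ by the grading of $S$ together with
$\deg v_i=e$ and $\deg u=2e$. Assume that
\begin{enumerate}
\item[(i)] $\Phi\Phi^{T}=0$,
\item[(ii)] $\Phi$ has rank $m$ over the fraction field of $S$, and
\item[(iii)] the first column of $\Phi$ is not a $k$-linear combination of the
other columns.
\end{enumerate}
Then $g$ and the operators
$$x_\alpha=\sum_{i=1}^n\varphi_{\alpha i}\,\partial_i\qquad(1\leq\alpha\leq m)$$
define an inner faithful action of $E(m)$ on $A$ that preserves the grading and is
of infinite type. If $n$ is even, its homological determinant is trivial.
\end{proposition}

\begin{proof}
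The $\varphi_{\alpha i}$ are central and even, so each $x_\alpha$ is an odd
derivation. By \eqref{E2.1.1} and (i),
$$x_\alpha x_\beta+x_\beta x_\alpha
=2\Big(\sum_i\varphi_{\alpha i}\varphi_{\beta i}\Big)D=0.$$
So $E(m)$ acts on $A$. The action preserves the grading because $\partial_i$ has
degree $-e$. By (ii), no nonzero linear combination of the $x_\alpha$ kills all
the $v_i$. Hence the action is inner faithful by Lemma \ref{lem1.4}.

Put $C=A^{E(m)}$. We have $g(A(j))=A(j)$ and $x_\alpha(A(j))\subseteq A(j+e)$.
Thus $C=\bigoplus_jC(j)$, where $C(j)=C\cap A(j)$. We verify conditions (a) and
(b) of Lemma \ref{lem1.5}.

(a) Let $b\in C(0)\subseteq B_n$, and let $\Phi_i\in S^m$ be the $i$th column of
$\Phi$. The equations $x_\alpha(b)=0$ say that
$$\sum_{i=1}^n\Phi_i\otimes\partial_i(b)=0\quad\text{in } S^m\otimes B_n .$$
By (iii), there is a $k$-linear functional on $S^m$ that is $1$ on $\Phi_1$ and
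$0$ on the other columns. Applying it gives $\partial_1(b)=0$. By Lemma
\ref{lem2.1}, $b\in R_n\subseteq F_0$.

(b) By (ii), there are indices $i_1<\cdots<i_m$ for which the minor
$M=\det(\varphi_{\alpha i_\beta})_{\alpha,\beta}$ is nonzero. For $r\geq 1$ put
$$f_r=x_m\cdots x_1(v_{i_1}\cdots v_{i_m}u^r)\in A(me).$$
This element is even. It is killed by every $x_\alpha$, since
$x_\alpha x_m\cdots x_1=0$ in $E(m)$. So $f_r\in C(me)$. Laplace expansion gives
$x_m\cdots x_1(v_{i_1}\cdots v_{i_m})=M$. By \eqref{E2.1.3},
$$f_r\equiv Mu^r\pmod{F_{r-1}}.$$
Hence $f_r\notin F_{r-1}$, and $C(me)$ is unbounded. By Lemma \ref{lem1.5}, the
action is of infinite type.

The homological determinant is an algebra map $E(m)\to k$, so it vanishes on the
nilpotent elements $x_\alpha$. By Lemma \ref{lem1.2}(3), $\hdet g=(-1)^n$. When
$n$ is even, $\hdet$ is therefore the counit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
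The algebra $A$ is $k[s,t]\otimes B_3$, which is a graded Ore tower of length six.
The first assertion follows from Lemma \ref{lem1.2}(1). For the second, apply
Proposition \ref{pro2.2} with $e=2$ and $\Phi=(\varphi_1,\varphi_2,\varphi_3)$ as
in \eqref{E0.1.2}. Condition (i) is the identity
$$(s^2-t^2)^2+(2st)^2-(s^2+t^2)^2=0.$$
Conditions (ii) and (iii) hold because the $\varphi_i$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
In both cases we take $A=S\otimes B_4$ and apply Lemma \ref{lem1.2}(1) and
Proposition \ref{pro2.2}.

(1) Let $S$ have $d-5$ variables, two of which are $s$ and $t$. Take $e=2$ and
$\Phi=(\varphi_1,\varphi_2,\varphi_3,0)$.

(2) Take $S=k[s,t]$, $e=1$ and
$$\Phi=\begin{pmatrix} s&\ii s&t&\ii t\\ t&-\ii t&-s&\ii s\end{pmatrix}.$$
Each row is orthogonal to itself, and the product of the two rows is
$st+st-st-st=0$. The first two columns have minor $-2\ii st\neq0$. The four
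columns are linearly independent over $k$. So (i), (ii) and (iii) hold. The
generators $s,t,v_1,\dots,v_4$ have degree one, and $u$ has degree two.
\end{proof}

\section{Triangular Hopf algebras}
\label{sec3}

We first treat modified supergroup algebras by inducing the action of Theorem
\ref{thm0.2}.

Recall that the \emph{super tensor product} of several $\mathbb{Z}/(2)$-graded
algebras is generated by these algebras, subject to the following rule:
homogeneous elements of different factors anticommute if both are odd, and commute
otherwise. As a vector space it is the usual tensor product. An odd derivation of
one factor extends uniquely to an odd derivation that vanishes on the other
factors. Extensions coming from different factors anticommute.

\begin{proposition}
\label{pro3.1}
Let $H=H(G,X,z)$ with $X\neq 0$. Then $H$ has an inner faithful action on a graded
Ore tower that preserves the grading and is of infinite type.
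\end{proposition}

\begin{proof}
Let $A'=k[s,t]\otimes B_3$ be the algebra of Theorem \ref{thm0.2}, with its
operators $g$ and $x$. Choose a basis $y_1,\dots,y_m$ of $X$, with dual basis
$\lambda_1,\dots,\lambda_m$. Since $X\neq0$, the element $z$ has order two. Choose
a set $\Sigma$ of coset representatives for $G/\langle z\rangle$ with
$1\in\Sigma$.

\smallskip
\noindent\emph{The algebra.}
Let $A$ be the super tensor product of copies of $A'$ indexed by the pairs
$(\gamma,\alpha)$ with $\gamma\in\Sigma$ and $1\leq\alpha\leq m$. Adjoining the
generators one copy at a time shows that $A$ is a graded Ore tower. Let
$\iota_{\gamma,\alpha}:A'\to A$ be the inclusions. We extend this notation to all
$\gamma\in G$ by setting
$\iota_{\gamma z,\alpha}=\iota_{\gamma,\alpha}\circ g$.

\smallskip
\noindent\emph{The action.}
Let $G$ act by
$\gamma'(\iota_{\gamma,\alpha}(a))=\iota_{\gamma'\gamma,\alpha}(a)$. This respects
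the relations between different factors, so it is an action by graded
automorphisms. The element $z$ acts as the parity automorphism.

For $\gamma\in\Sigma$, let $x^{\gamma,\alpha}$ be the odd derivation of $A$ that
is $x$ on the factor $(\gamma,\alpha)$ and zero on the other factors. These
operators anticommute and have square zero. Let $y\in X$ act as
$$\sum_{\gamma\in\Sigma}\sum_{\alpha=1}^m
\lambda_\alpha(\gamma^{-1}y)\,x^{\gamma,\alpha}.$$
Then
\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
y(\iota_{\gamma,\alpha}(a))
=\lambda_\alpha(\gamma^{-1}y)\,\iota_{\gamma,\alpha}(x(a))
\end{equation}
for $\gamma\in\Sigma$. The same formula holds for all $\gamma\in G$, because
$xg=-gx$ and $z$ acts on $X$ as $-1$. By \eqref{E3.1.1}, conjugating the operator
of $y$ by $\gamma'\in G$ gives the operator of $\gamma'y\in X$. So $H$ acts on
$A$, preserving the grading. The group $G$ acts faithfully. By \eqref{E3.1.1} with
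$\gamma=1$, every nonzero $y\in X$ acts as a nonzero operator. Hence the action is
inner faithful by Lemma \ref{lem1.4}.

\smallskip
\noindent\emph{The invariants.}
Write $A=S\otimes B$, where $S$ is the polynomial ring on all copies of $s$ and
$t$, and $B$ is the super tensor product of the copies of $B_3$. Put
$A(j)=S_j\otimes B$. Let $F_r$ be the span of the ordered monomials whose total
degree in the copies of $u$ is at most $r$. Each $F_r$ is $H$-stable. The group
$G$ preserves $A(j)$, and $X$ maps $A(j)$ to $A(j+2)$. So $C=A^H$ is a graded
subalgebra of $\bigoplus_jA(j)$. Condition (c) of Lemma \ref{lem1.5} is clear, and
we verify the other two.

(a) Let $b\in C(0)\subseteq B$. For $\gamma\in\Sigma$, write
$\partial_i^{\gamma,\alpha}$ for the extension of $\partial_i$ from the factor
$(\gamma,\alpha)$. For every $y\in X$,
$$0=y(b)=\sum_{\gamma,\alpha,i}\lambda_\alpha(\gamma^{-1}y)\,
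\iota_{\gamma,\alpha}(\varphi_i)\otimes\partial_i^{\gamma,\alpha}(b).$$
The elements $\iota_{\gamma,\alpha}(\varphi_i)\in S$ are linearly independent.
Taking $y=\gamma y_\alpha$, we obtain $\partial_1^{\gamma,\alpha}(b)=0$ for each
pair $(\gamma,\alpha)$. The square of $\partial_1^{\gamma,\alpha}$ is
differentiation with respect to $\iota_{\gamma,\alpha}(u)$. Thus $b\in F_0$.

(b) Put
$$w=\iota_{1,1}(v_1)\cdots\iota_{1,m}(v_1),\qquad
M=\prod_{\alpha=1}^m\iota_{1,\alpha}(\varphi_1),\qquad
U=\sum_{\gamma\in\Sigma}\sum_{\alpha=1}^m\iota_{\gamma,\alpha}(u).$$
By \eqref{E3.1.1}, $y_m\cdots y_1(w)=M$. Let
$M'=\prod_{1\neq\gamma\in\Sigma}\gamma(M)\in S$. Since $z$ acts trivially on $S$
and on each copy of $u$, both $MM'$ and $U$ are fixed by $G$. For $r\geq1$ define
$$f_r=\sum_{\gamma\in G}\gamma\big(y_m\cdots y_1(M'wU^r)\big).$$
This element is fixed by $G$. It is killed by $X$, because $G$ normalizes $X$ and
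$X\cdot y_m\cdots y_1=0$ in $H$. So $f_r\in C(j)$, where $j=\deg MM'$ does not
depend on $r$. Every $y\in X$ kills $S$ and maps $U$ into $F_0$. Therefore
$$f_r\equiv |G|\,MM'\,U^r\pmod{F_{r-1}}.$$
Hence $f_r\notin F_{r-1}$, and $C(j)$ is unbounded. Now Lemma \ref{lem1.5}
applies.
\end{proof}

Next we recall Drinfeld twisting. Let $J\in H\otimes H$ be a twist, that is, an
invertible counital $2$-cocycle. The Hopf algebra $H^J$ has the same algebra
structure and counit as $H$, and has coproduct $J\Delta(-)J^{-1}$. Write
$J^{-1}=\sum J'\otimes J''$. If $H$ acts on $A$, let $A_J$ be the vector space $A$
with product
$$a*b=\sum J'(a)\,J''(b).$$
Then $A_J$ is an $H^J$-module algebra, and there is an algebra isomorphism
\begin{equation}
\label{E3.1.2}\tag{E3.1.2}
A_J\# H^J\longrightarrow A\# H,\qquad a\# h\longmapsto\sum J'(a)\# J''h,
\end{equation}
see \cite{BPV}. The following lemma is standard, and we include the argument.

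\begin{lemma}
\label{lem3.2}
Let a finite dimensional Hopf algebra $H$ act on a noetherian AS regular algebra
$A$, preserving the grading. Let $J$ be a twist for $H$.
\begin{enumerate}
\item[(1)] $A_J$ is a noetherian AS regular algebra, and $H^J$ preserves its
grading.
\item[(2)] If the action of $H$ on $A$ is inner faithful, or is of infinite type,
then so is the action of $H^J$ on $A_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $A_J$ is connected graded and $H^J$ preserves the grading. Let
$\Gamma=A\#H$, graded with $\Gamma_0=H$, and let $h=\dim H$. By \eqref{E3.1.2},
the graded algebra $\Gamma$ contains both $A$ and $A_J$. Let $P$ be either one of
them. Then $\Gamma$ is a graded free $P$-module of rank $h$ on each side, and
$\Gamma\otimes_Pk=\Gamma/\Gamma_{\geq1}=\Gamma_0$.

Since $A$ is noetherian, so is $\Gamma$. By faithful flatness, $A_J$ is
noetherian. Change of rings gives
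$$\Tor_i^\Gamma(\Gamma_0,\Gamma_0)\cong\Tor_i^P(k,k)^{\oplus h},\qquad
\Ext^i_\Gamma(\Gamma_0,\Gamma)\cong\Ext^i_P(k,P)^{\oplus h},$$
and similarly for right modules. So the dimensions of $\Tor^P_i(k,k)$ and
$\Ext^i_P(k,P)$ are the same for $P=A$ and $P=A_J$. The global dimension of a
connected graded algebra $P$ is the largest $i$ with $\Tor^P_i(k,k)\neq0$. Hence
$A_J$ is AS regular.

(2) For an ideal $I$ of $H$, the subspace $I\otimes H+H\otimes I$ is stable under
conjugation by $J$. So $H$ and $H^J$ have the same biideals, which in finite
dimension are the Hopf ideals. This proves the claim on inner faithfulness.

The two actions have the same space of invariants. Since $J$ is counital,
$a*b=ab$ whenever $a$ or $b$ is invariant. So twisting changes neither the algebra
$A^H$ nor the $A^H$-bimodule $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
By the theorem of Etingof-Gelaki \cite{EG}, which builds on \cite{AEG}, every
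finite dimensional triangular Hopf algebra over $k$ is isomorphic to
$H(G,X,z)^J$ for some $G,X,z$ and some twist $J$. If $X=0$, the underlying algebra
is $kG$, which is semisimple. So $X\neq0$ in our case. The first assertion follows
from Proposition \ref{pro3.1}, Lemma \ref{lem1.2}(1) and Lemma \ref{lem3.2}.

For the consequence, recall that if $H$ is semisimple and $A$ is an affine
noetherian $H$-module algebra, then $A^H$ is affine and noetherian and $A$ is a
finitely generated $A^H$-module \cite[Sections 4.3 and 4.4]{Mo}.
\end{proof}

\section{Algebras generated in degree one}
\label{sec4}

For Theorem \ref{thm0.5}(1) we replace the cubic derivation $\delta$ by a
quadratic one, modelled on the equations of the Euler top.

\begin{lemma}
\label{lem4.1}
There is a derivation $\delta'$ of $R_3$ with
$$\delta'(v_1)=v_2v_3,\qquad\delta'(v_2)=v_3v_1,\qquad\delta'(v_3)=v_1v_2 .$$
It satisfies $\delta'(v_i^2)=2v_1v_2v_3$ for $i=1,2,3$.
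\end{lemma}

\begin{proof}
The formulas and the element $v_1v_2v_3$ are invariant under cyclic permutation of
the indices. So it is enough to compute, in $R_3$, that
$$\delta'(v_1v_2+v_2v_1)=v_2v_3v_2+v_1v_3v_1+v_3v_1^2+v_2^2v_3=0$$
and $\delta'(v_1^2)=v_2v_3v_1+v_1v_2v_3=2v_1v_2v_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.5}(1)]
Let $B'=R_3[u;\delta']$ and $A=k[s,t]\otimes B'$, with all six generators in
degree one. By Lemma \ref{lem1.2}, $A$ is a noetherian Koszul AS regular domain of
global dimension six. Since the relations of $B'$ are quadratic, there is an
automorphism $g$ of $A$ that fixes $s,t$ and negates $v_1,v_2,v_3,u$.

With $\varphi_i$ as in \eqref{E0.1.2}, put
$$\theta=\varphi_1v_1+\varphi_2v_2+\varphi_3v_3 .$$
Then $\theta^2=\sum_i\varphi_i^2v_i^2$ commutes with every $v_i$. By Lemma
\ref{lem4.1},
$$u\theta^2-\theta^2u=2(\varphi_1^2+\varphi_2^2+\varphi_3^2)\,v_1v_2v_3=0.$$
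So $\theta^2$ is central in $A$. Define
$$x(a)=\theta a-g(a)\theta\qquad(a\in A).$$
Since $\theta$ is odd, $x$ is an odd derivation and
$x^2(a)=\theta^2a-a\theta^2=0$. Thus $E(1)$ acts on $A$. We have
$x(v_1)=2\varphi_1v_1^2\neq0$. So the action does not preserve the grading, and it
is inner faithful by Lemma \ref{lem1.4}.

Define $A(j)$ and $F_r$ as in \eqref{E2.1.2}, with $B'$ in place of $B_n$. Then
$x(A(j))\subseteq A(j+2)$, so $C=A^{E(1)}$ is a graded subalgebra of
$\bigoplus_jA(j)$. Condition (c) of Lemma \ref{lem1.5} is clear, and we verify the
other two.

(a) An element $b\in C(0)\subseteq B'$ is even and commutes with $\theta$. Since
the $\varphi_i$ are linearly independent, $b$ commutes with $v_1$, and hence with
$v_1^2$. Suppose that $b\equiv cu^r \pmod{F_{r-1}}$ with $r\geq1$ and
$0\neq c\in R_3$. As $v_1^2$ is central in $R_3$, the coefficient of $u^{r-1}$ in
$bv_1^2-v_1^2b$ is
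$$rc\,\delta'(v_1^2)=2rc\,v_1v_2v_3\neq0,$$
a contradiction. So $b\in F_0$.

(b) For $r\geq 1$ the element $v_1u^{2r}$ is odd. So $f_r=x(v_1u^{2r})$ is even
and is killed by $x$, that is, $f_r\in C(2)$. Moreover,
$$f_r\equiv(\theta v_1+v_1\theta)u^{2r}=2\varphi_1v_1^2u^{2r}\pmod{F_{2r-1}}.$$
Hence $C(2)$ is unbounded. By Lemma \ref{lem1.5}, the action is of infinite type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.5}(2)]
Let $A=k[s,t]\otimes B_4$ be the $E(2)$-module algebra of Theorem
\ref{thm0.3}(2). Let $V=\bigoplus_{l\geq0}A_{2l}$ be its second Veronese subring,
with $A_{2l}$ placed in degree $l$. An ordered monomial of even degree is a
product of a power of $u$ and of pairs of generators of degree one. So $V$ is
generated in degree one.

The domain $V$ is the fixed ring of the involution that negates
$s,t,v_1,\dots,v_4$ and fixes $u$. By Lemma \ref{lem1.2}(3), this involution has
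homological determinant $1$. Hence $V$ is noetherian and AS Gorenstein
\cite[Theorem 3.3]{JZ}.

The action of $E(2)$ restricts to $V$ and preserves its grading. We have
$g(sv_1)=-sv_1$, and no nonzero linear combination of $x_1,x_2$ kills all the
elements $sv_i$. So the action on $V$ is inner faithful by Lemma \ref{lem1.4}.

Finally, restrict the grading and filtration \eqref{E2.1.2} to $V$. Condition (a)
of Lemma \ref{lem1.5} is inherited from $A$. The elements $u^r$ and the invariants
$f_r=x_2x_1(v_1v_2u^r)$ from the proof of Proposition \ref{pro2.2} have even
degree, so they lie in $V$. This gives conditions (c) and (b). Therefore the
action on $V$ is of infinite type.
\end{proof}

\end{document}
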